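# Phase Separation around a Moving Cooling Source: exact long-time laws and a transition at equal velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive long-time laws for the two-dimensional lattice Cahn–Hilliard–Cook model in which a cooling source moves with speed $v_{\rm s}$ and its cold front spreads with speed $v$. The cubic nonlinearity and the thermal noise are retained. For all velocities, we prove that the demixed domain asymptotically fills the temperature contour and obeys the lever rule. At off-critical composition we find a sharp transition at $\gamma=v_{\rm s}/v=1$. The excess of the majority species collected by the domain is $O(t)$ for $\gamma<1$, grows as $v^{1/2}t^{5/4}$ for $\gamma=1$, and grows as $(v_{\rm s}^2-v^2)^{1/2}t^{3/2}$ for $\gamma>1$. The last two amplitudes are determined exactly. For slow fronts the first law becomes $2\pi h_0t/\sqrt{1-\gamma^2}$, where $h_0$ is the chemical potential of the hot mixture. For $\gamma>1$ the leaf-shaped domain acquires a single-phase rim of thickness $\propto t^{1/2}$. The rim is absent at critical composition.

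## I. INTRODUCTION

Cooling a mixture progressively gives control over the structures that form as it demixes. Straight quench fronts select the orientation and spacing of lamellae, as simulations and formal asymptotics have shown [1–4]. Rigorous studies of this geometry concern bifurcations and special front solutions of the noiseless equation [5]. Expanding demixed regions also arise from nonuniform initial compositions [6].

Lakshmipriya, Karn and Roy [7] recently simulated a cooling source that translates while its front spreads. They observed circular domains for $v_{\rm s}\le v$ and leaf-like ones for $v_{\rm s}>v$, with linear growth of the width and of the number of stripes. They concluded that the temperature contour sets the shape, and that both the ratio and the magnitudes of the velocities affect the kinetics. They also asked whether demixing stays inside the contour. A sequel adds heat diffusion and flow [8]. Both studies are numerical, and neither gives a kinetic law as a function of the two velocities.

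In this paper we prove such laws. The mechanism is that an off-critical hot mixture has a nonzero chemical potential, while coexisting cold phases have zero chemical potential. Material therefore flows across the contour. A part of the contour that advances with normal speed $V$ drains a layer of thickness of order $1/V$. A part at rest drains a layer that grows as $t^{1/2}$. A stationary point first appears at $\gamma=1$, and it opens into two stationary flanks for $\gamma>1$.

The closest mathematical results are hydrodynamic limits at uniform temperature. The entropy method is due to Guo, Papanicolaou and Varadhan [9], and Rezakhanlou [10] treated interacting Ginzburg–Landau systems, allowing phase transitions. We use their local-equilibrium idea, together with weak-convergence and $H^{-1}$ arguments in the spirit of Ref. [11]. Those theorems do not cover our problem. Here the temperature jumps across a moving curve, and the relevant layers occupy a vanishing fraction of a domain of size $t$. The additional ingredient is a local estimate adapted to the front speed (Lemma 2).

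Section II defines the model and develops the method. Section III gives the results for off-critical and critical compositions. Section IV summarizes them and states their limits.

## II. MODEL AND METHODS

### A. Dynamics and cooling protocol

We use a periodic square lattice of unit mesh and side $L$. Time $s$ runs up to an observation time $t$, and $L\ge 8(v+v_{\rm s})t$ is arbitrary. All fields and sets are extended periodically to $\mathbb Z^2$. The order parameter obeys

$$
d\psi=\Delta\mu\,ds+\sqrt{2\nu}\,\operatorname{div}dW,\qquad \mu=a\psi+\psi^3-\Delta\psi . \tag{1}
$$

There is an independent Brownian motion $W$ on each edge, and $\nu>0$ is fixed. We have $\mu_y=\partial H/\partial\psi_y$ for $H=\sum(\frac a2\psi^2+\frac14\psi^4+\frac12|\nabla\psi|^2)$.

We set $a=-1$ in the cold region $K_s$ and $a=1$ elsewhere. The front is a circle of radius $vs$ about the source, and cooled sites stay cold:

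$$
K_s=\bigcup_{s'\le s}B(v_{\rm s}s'e_1,\,vs')=sK,\qquad K=\operatorname{conv}\big(\{0\}\cup B(v_{\rm s}e_1,v)\big). \tag{2}
$$

Reference [7] describes the motion of the source in words. Equation (2) is our reading of that description, and it reproduces the circular and leaf-like contours reported there.

The curved part of the contour has line element $vs\,d\theta$ and normal speed

$$
V(\theta)=v(1+\gamma\cos\theta), \tag{3}
$$

where $\theta$ is the direction of the outward normal. For $\gamma>1$ there are also two stationary straight flanks of length $\kappa s$, with $\kappa=(v_{\rm s}^2-v^2)^{1/2}$.

Initially the mixture is in hot equilibrium. Its law is proportional to $\exp[-(H-h_0\sum\psi)/\nu]$ with $a\equiv1$, and $h_0$ is tuned to give mean composition $\psi_0$. We use the same symbol for the limit of $h_0$ as $L\to\infty$.

In this section, constants $c,C$ depend only on $\nu$ and $\psi_0$, and $v^2t$ is large.

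### B. Equilibrium input

For $a\equiv\pm1$, define the pressure

$$
p_\pm(\lambda)=\lim_{L\to\infty}\nu L^{-2}\log\int e^{-(H-\lambda\sum\psi)/\nu}\,d\psi .
$$

Let $f_\pm$ be its Legendre transform and $h_\pm=f_\pm'$ the equation of state. Thus $h_0=h_+(\psi_0)$. The function $h_-$ vanishes exactly on $[-m_*,m_*]$, where $m_*=p_-'(0+)$.

We assume $m_*>0$. This is the meaning of a source below the critical temperature, and it holds for weak noise by the Peierls argument [12]. By symmetry we take $0\le\psi_0<m_*$.

We use three known facts.

**(E1)** For $a\equiv1$ the Hessian of $H$ is at least the identity, so $\operatorname{Var}F\le\nu\,\mathbb E|\partial F|^2$ [13]. Iteration gives $\|F-\mathbb EF\|_k\le C_k\|\partial F\|_k$ for $k\geq2$. Also $p_+''\le1$.

**(E2)** At a field $\lambda\ge0$, lowering $a$ at any site increases $\langle\psi_y\rangle$ and $\langle\psi_y^2\rangle$ (Griffiths inequalities [14]). Hence $h_-\le h_+$ on $[0,\infty)$.

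**(E3)** A translation-invariant Gibbs state with finite fourth moment, field $\lambda$ and mean $m$ satisfies $\lambda=h_\pm(m)$. It is unique unless $a=-1$ and $\lambda=0$ [15]. In that case it is a mixture of two ergodic phases $P_A,P_B$ with means $\pm m_*$ [16, Theorem 1.2]. We write $P_\pm(m)$ for the state of mean $m$.

We also need a growth bound. Integration by parts in finite volume gives

$$
\operatorname{Cov}\Big(\sum\psi,\sum\mu\Big)=\nu L^2,\quad \operatorname{Var}\sum\mu=\nu L^2\langle a+3\psi^2\rangle,\quad \langle\psi(\mu-\lambda)\rangle=\nu .
$$

The last identity implies $\langle\psi^4\rangle\le C(1+|\lambda|)^{4/3}$. The first two and Cauchy–Schwarz then give

$$
p_\pm''\ge c(1+|\lambda|)^{-2/3}. \tag{4}
$$

Thus $h_\pm$ is locally Lipschitz. Moreover, if $0\le h_\pm(\rho')\le h_0$ and $z=h_\pm(\rho)-h_\pm(\rho')$, then

$$
(\rho-\rho')z\ge c\min(z^2,|z|^{4/3}). \tag{5}
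$$

### C. Two estimates

Let $\Pi_s$ be the probability density of $\psi(s)$, and put $\chi_y=\mu_y+\nu\partial_y\log\Pi_s$, where $\partial_y=\partial/\partial\psi_y$. The dissipation on an edge $e=(y,y')$ is $\mathcal D_e=\mathbb E(\chi_y-\chi_{y'})^2$.

**Lemma 1.** $\int_0^t\sum_e\mathcal D_e\,ds\le C|K_t|$, where the sum is over one period.

*Proof.* Between cooling events, the free energy $\mathbb E[H-h_0\sum\psi+\nu\log\Pi_s]$ decreases at rate $\sum_e\mathcal D_e$, by the Fokker–Planck equation. Cooling site $y$ lowers it by $\mathbb E\psi_y^2$. It starts at $-\nu\log Z_\emptyset$ and ends above $-\nu\log Z_{K_t}$, where $Z$ is the partition function with the indicated cold set.

Interpolate $a$ from $1$ to $-1$ on $K_t$ and use (E2). This bounds $\nu\log(Z_{K_t}/Z_\emptyset)$ by $|K_t|$ times the value of $\langle\psi^2\rangle$ in the fully cold system. ∎

Let $\phi$ solve Eq. (1) with $a\equiv1$, using the same initial data and noise. It is a stationary process, and we call its chemical potential $\mu^\phi$. Define

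$$
u=\psi-\phi,\qquad g=\mu-\mu^\phi,\qquad U=\int_0^s g\,ds' .
$$

The noise cancels, so $u=\Delta U$.

Call $(x,t',V)$ *admissible* if $t'\le t$ and $\operatorname{dist}(x,K_s)\ge V(t'-s)$ for all $s\le t'$. This always holds with $V=0$. By convexity it also holds when $x\in\partial K_{t'}$ and $V$ is the normal speed there. Put $B_r=B(x,r)$ and $\tau(r)=\min(r/V,t)$.

**Lemma 2.** Fix a sufficiently large constant $\Gamma$. For every admissible triple there is a random length $R_*$, each of whose moments is uniformly bounded, with the following property. If $r\ge R_*$ and $r^2\ge\Gamma\tau(r)$, then

$$
\sup_{s\le t'}\sum_{B_r}|\nabla U|^2+\int_0^{t'}\sum_{B_r}(u^2+u^4)\,ds\le Cr^2\tau(r). \tag{6}
$$

*Proof.* We control all large concentric balls together, as is done for the porous medium equation [17]. The random minimal scale is a device from stochastic homogenization.

*The random scale.* Fix large constants $r_0,C_0$. Let $R_*\ge r_0$ be the least radius beyond which

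$$
\sum_{B_r}\phi^4(s)\le C_0r^2\quad\text{for }\max(0,t'-r^2)\le s\le t'.
$$

At a fixed time, (E1) bounds the $L^k$ norm of the fluctuation of this sum by $C_kr$. By Eq. (1) and Kolmogorov's continuity estimate, its oscillation over a time $1/r$ has norm at most $C_kr^{7/4}$. A union bound over $r^3$ intervals and dyadic radii gives $\mathbb P(R_*>R)\le C_kR^{3-k/4}$ for large $k$. Radii above $L/2$ are covered by periodicity, since $L^2\gg t$.

*A weighted inequality.* For $r$ as in the statement, put

$$
\ell^2=r^2+\Gamma(t'-s),\qquad \sigma^2=\ell^2+|y-x|^2,\qquad \eta=\ell^{12}\sigma^{-10}. \tag{7}
$$

Then $|\nabla\eta|\le C\eta/\sigma$ and $\partial_s\eta\le-\Gamma\eta/\sigma^2$. On an edge, a site function stands for the average of its two values. Summation by parts gives

$$
\frac12\frac d{ds}\sum\eta|\nabla U|^2+\sum\eta ug=\frac12\sum\partial_s\eta\,|\nabla U|^2-\sum g\,\nabla\eta\cdot\nabla U. \tag{8}
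$$

Here $g=bu-\Delta u-2\psi\mathbf 1_{K_s}$. The coefficient $b=1+\psi^2+\psi\phi+\phi^2$ is comparable to $1+u^2+\phi^2$. We have

$$
-\sum\eta u\Delta u\ge-C\sum\eta\sigma^{-2}u^2,\qquad 2|\psi u|\le\tfrac18bu^2+C,\qquad \psi^2\le Cb .
$$

For large $r_0$, Young's inequality therefore yields

$$
\frac d{ds}\sum\eta|\nabla U|^2+\sum\eta bu^2\le C\sum_{K_s}\eta+\sum\frac{\eta}{\sigma^2}(Cb-\Gamma)|\nabla U|^2. \tag{9}
$$

*Absorbing the nonlinear term.* Suppose that at time $s$

$$
\sum_{B_d}|\nabla U|^2\le\delta^2d^4\quad\text{for all }d\ge\ell(s). \tag{10}
$$

Divide the plane into $B_\ell$ and dyadic annuli. For a piece of radius $d$, let $\|\cdot\|$ be the $\ell^2$ norm on a slightly enlarged piece. Put $Z=\|\nabla U\|/d$, so that $Z\le C\delta d$. By the definition of $R_*$, $\|b\|\le C(d+\|u^2\|)$.

Apply the lattice Ladyzhenskaya inequality $\|F\|_4^2\le C\|F\|_2\|\nabla F\|_2$ to $\nabla U$ times a cutoff. Since $\nabla U$ has divergence $u$ and no curl, this gives $\|\nabla U\|_4^2\le CdZ(\|u\|+Z)$ on the piece. Hence

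$$
d^{-2}\sum b|\nabla U|^2\le C\Big(1+\frac{\|u^2\|}{d}\Big)Z(\|u\|+Z)\le C\delta\big(\|u\|^2+\|u^2\|^2\big)+\frac C\delta Z^2 .
$$

Both $\eta$ and $\sigma$ vary by bounded factors on each piece. Choose $\delta$ small, and then $\Gamma\ge C/\delta$. As long as (10) holds, Eq. (9) integrates to

$$
\sum\eta|\nabla U|^2(s)+c\int_0^s\sum\eta(u^2+u^4)\,ds'\le C\int_0^s\frac{\ell(s')^{12}\,ds'}{[\ell(s')^2+V^2(t'-s')^2]^4}. \tag{11}
$$

*Closing the argument.* Put $d=\ell(s)$, so that $d^2\ge\Gamma\tau(d)$. If $\tau(d)=t$, then $\ell(s')^2\le2d^2$, and the last integral is at most $4d^4t$. Otherwise substitute $s-s'=zd/V$. The integral is then at most

$$
\frac{d^5}{V}\int_0^\infty\frac{(1+z)^6}{(1+z^2)^4}\,dz .
$$

Since $\eta\ge cd^2$ on $B_d$, in both cases

$$
\sum_{B_d}|\nabla U|^2\le C_1d^2\tau(d)\le C_1d^4/\Gamma ,
$$

with $C_1$ independent of $\Gamma$. Increasing $r$ in (7) gives the same bound for every $d\ge\ell(s)$.

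For $\Gamma\ge2C_1/\delta^2$ this improves (10) by a factor of two. Since $U(0)=0$, continuity shows that (10) holds up to time $t'$. Equation (11) now gives (6). ∎

### D. The scaling limit near the contour

We examine windows of size $R\to\infty$, with coordinate $\mathbf X=(y-x)/R$. There are two types.

- **Type I:** $R=\sqrt t$ and $T=s/t\in(0,1)$. The admissible triple is $(x,t,0)$.
- **Type II:** $x\in\partial K_{t'}$ has normal speed $V=1/R$, with $t'/R^2\to\infty$. Here $T=(s-t')/R^2<0$.

Write $X=n\cdot\mathbf X$ for a unit vector $n$. A sequence of windows is *good* if it meets two conditions.

1. The cold sets converge to $\{X<S(T)\}$, with $S$ nondecreasing and possibly infinite. This means that compact subsets of its interior are eventually cold, and compact subsets of its exterior are eventually hot. For type II, $S(T)=T$.
2. The dissipation in every bounded rescaled space-time region is $o(R^4)$.

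The limit problem is a Stefan problem for the composition $\rho$, the chemical potential $h$ and the accumulated inward flux $j$:

$$
\partial_Xj=\rho-\psi_0,\qquad \partial_Tj=\partial_Xh,\qquad h=\begin{cases}h_-(\rho),&X<S(T),\\ h_+(\rho),&X>S(T).\end{cases} \tag{12}
$$

For type I we take the bounded solution with $j(\cdot,0)=0$, constructed below. For type II we take the traveling wave

$$
\rho=\psi_0,\ h=0\ \ (X<T);\qquad \partial_Xh=\psi_0-\rho\ \ (X>T);\qquad j=h_0-h . \tag{13}
$$

Here $h$ is continuous. It tends to $h_0$ exponentially ahead of the front, because $h_+$ is bi-Lipschitz on $[0,\psi_0]$. Denote either solution by $(\rho_*,h_*,j_*)$.

**Proposition 3.** Along a good sequence the following hold.

(i) $R^{-1}\nabla U\to j_*n$ in $L^2_{\rm loc}$ of space-time, in probability.

(ii) Let $\zeta(\mathbf X,T)$ be a smooth probability density, compactly supported inside the limiting cold or hot region. View $\psi$ from a site and time sampled with weight $\zeta$. Every limit of its law is a mixture of ergodic Gibbs states, whose field is distributed as $h_*$ under $\zeta$. Its mean composition is $\int\zeta\rho_*$.

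*Proof.*

*Step 1: compactness.* Put $J_R=R^{-1}\nabla U$. Lemma 2 gives local bounds, with all moments, on $u$ in $L^4$, on $g$ in $L^{4/3}$, and on $J_R$ in $L^\infty_TL^2$. In rescaled variables,

$$
\operatorname{div}J_R=u,\qquad \operatorname{curl}J_R=0,\qquad \partial_TJ_R=\nabla g .
$$

So $J_R$ is locally bounded in $L^4_TH^1$, and hence in $L^6$ by interpolation. By the Aubin–Lions lemma it is compact in $L^4_{\rm loc}$.

Pass to a subsequence converging in law, jointly with these norms. We may then argue pathwise, with $\psi\rightharpoonup\rho$, $\mu\rightharpoonup h$ and $J_R\to J$. The limit satisfies $\operatorname{div}J=\rho-\psi_0$, $\operatorname{curl}J=0$ and $\partial_TJ=\nabla h$. For $r\ge\Gamma$,

$$
\sup_T\int_{B_r}|J|^2+\iint_{B_r}(\rho-\psi_0)^4\le Cr^3. \tag{14}
$$

Let $\eta$ be the rescaled weight (7) with $r=\Gamma R$. Equation (11) shows that $\int\eta|J|^2\to0$ at the initial time, which is $T=0$ for type I and $T=-\infty$ for type II.

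*Step 2: the product $\psi\mu$.* We claim that

$$
\int\zeta\,\psi\mu\to\nu+\int\zeta\rho h. \tag{15}
$$

Put $\phi'=\phi-\psi_0$ and $\mu'=\mu^\phi-h_0$. Then

$$
\psi\mu=(u+\psi_0)(g+h_0)+(\phi'g+u\mu')+\psi_0\mu'+h_0\phi'+\phi'\mu' .
$$

The fields $\phi'$, $\mu'$ and $\phi'\mu'-\nu$ have mean zero. They tend weakly to zero by (E1).

Use $\zeta$ in place of $\eta$ in Eq. (8). Since $J_R$ converges strongly,

$$
\int\zeta ug\to\int\Big[\tfrac12\partial_T\zeta\,|J|^2-(h-h_0)\nabla\zeta\cdot J\Big]=\int\zeta(\rho-\psi_0)(h-h_0). \tag{16}
$$

The equality follows by mollifying the limit equations.

It remains to treat $\phi'g+u\mu'$. Let $\tilde U$ be $U$ minus its local spatial mean at a time just before the support of $\zeta$. Then $R^{-2}\tilde U$ is compact in $L^2_{\rm loc}$. Itô's formula for $\sum\zeta\tilde U\phi'$ gives

$$
\int\sum\big[\partial_s\zeta\,\tilde U\phi'+\zeta g\phi'+\Delta(\zeta\tilde U)\mu'\big]ds=\mathcal N ,
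$$

where $\mathcal N$ is a martingale term of variance $O(R^6)$. Divide by $R^4$. Each term containing a derivative of $\zeta$ pairs a compact sequence with a weakly null one, and so vanishes. What remains is $\int\zeta(\phi'g+u\mu')\to0$. This proves (15). The moment bounds give convergence of expectations as well.

*Step 3: local equilibrium.* The sampled laws have bounded fourth moments. Let $P$ be a limit. It is translation invariant.

For a smooth compactly supported local function $F$, integration by parts gives

$$
\big|\mathbb E[\nu(\partial_y-\partial_{y'})F-F(\mu_y-\mu_{y'})]\big|\le\|F\|_\infty\mathcal D_{(y,y')}^{1/2}.
$$

By condition 2, the left side vanishes under $P$. Cutoffs and sums along paths extend this to bounded smooth $F$ and all pairs $y,y'$. Average $y'$ over large boxes. The ergodic theorem gives

$$
\nu E_P[\partial_yF]=E_P[F(\mu_y-\lambda)], \tag{17}
$$

where $\lambda$ is the spatial average of $\mu$.

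Multiply $F$ by distant translates of another local function and average again. This shows that (17) holds in almost every ergodic component. There it says that the conditional density of $\psi_y$ is proportional to $e^{-(H-\lambda\psi_y)/\nu}$. Each component is therefore a Gibbs state with field $\lambda$ and some mean $m$.

Taking $F=\psi_y$ by approximation and using (E3), we obtain

$$
E_P[\psi_y\mu_y]=\nu+E_P[m\lambda]=\nu+E_P[f(m)+p(\lambda)] .
$$

Here $f$ and $p$ belong to the region that supports $\zeta$.

Fixed block averages of $\psi$ and $\mu$ have the same weak limits as $\psi$ and $\mu$. Use weak lower semicontinuity, and then let the blocks grow. For convex Lipschitz $\Theta$ this gives

$$
E_P\Theta(m)\ge\mathbb E\int\zeta\,\Theta(\rho),\qquad E_P\Theta(\lambda)\ge\mathbb E\int\zeta\,\Theta(h). \tag{18}
$$

Monotone approximation extends (18) to all convex $\Theta$.

The product $\psi_y\mu_y$ is $\psi_y^4$ plus uniformly integrable terms, so Fatou's lemma applies to it. With (15) and (18) we find

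$$
\mathbb E\int\zeta\rho h\ \ge\ E_P[f(m)+p(\lambda)]\ \ge\ \mathbb E\int\zeta[f(\rho)+p(h)]\ \ge\ \mathbb E\int\zeta\rho h .
$$

The last step is Fenchel's inequality. Equality holds throughout, so $h=f'(\rho)$ almost everywhere.

Equality also holds in (18) for $\Theta=p$. By (4), $p\pm\varepsilon\Theta$ is convex for $\Theta\in C_c^2$ and small $\varepsilon$. Applying (18) to both signs shows that $\lambda$ is distributed as $h$ under $\zeta$.

*Step 4: the bounded solution of type I.* Discretize $\partial_T\rho=\partial_X^2h$ in $X$, on a long interval with no-flux ends, starting from $\rho=\psi_0$. The conditions $\rho\ge0$ and $h\le h_0$ are preserved between cooling events by the maximum principle. They are preserved at those events by (E2).

Thus $\int_0^T(h-h_0)\,dT'$ is bounded, together with its time derivative and second space difference. Its gradient is compact for locally uniform convergence. Now refine the mesh and enlarge the interval. As in (16), the product $\rho h=f(\rho)+p(h)$ passes to the weak limit, and Fenchel's inequality identifies $h$. We obtain a solution of (12) with

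$$
0\le h_*\le h_0,\qquad j_*=\partial_XU_*,\qquad U_*=\int_0^T(h_*-h_0)\,dT',\qquad |j_*|\le C\sqrt T. \tag{19}
$$

*Step 5: uniqueness.* Put $\mathbf E=J-j_*n$. The analogue of (8) is

$$
\frac12\frac d{dT}\int\eta|\mathbf E|^2+\int\eta(\rho-\rho_*)(h-h_*)=\frac12\int\partial_T\eta\,|\mathbf E|^2-\int(h-h_*)\nabla\eta\cdot\mathbf E .
$$

The integrals converge by (14). By (5) and Young's inequality, the last term is at most the second term on the left plus

$$
C\int\eta\big(\sigma^{-2}|\mathbf E|^2+\sigma^{-4}|\mathbf E|^4\big).
$$

For large $\Gamma$, the quadratic part is absorbed by $\partial_T\eta$. Therefore

$$
\frac d{dT}\int\eta|\mathbf E|^2\le C\Lambda(T)\int\eta|\mathbf E|^2,\qquad \Lambda=\sup_{\mathbf X}\sigma^{-4}|\mathbf E|^2 .
$$

We check that $\Lambda$ is integrable in time. The bounded field $j_*$ contributes at most $C\ell^{-4}$. For $J$, the interior $W^{1,4}$ estimate and Morrey's inequality give

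$$
d^{-4}\sup_{B_d}|J|^2\le Cd^{-3}\|\rho-\psi_0\|_{L^4(B_{2d})}^2+Cd^{-6}\|J\|^2_{L^2(B_{2d})}.
$$

A dyadic radius $d$ matters only while $\ell(T)\le d$, which lasts at most a time $d^2$. By (14), its contribution to $\int\Lambda\,dT$ is at most $C(d^{-1/2}+d^{-1})$. These contributions are summable.

By Step 1, (13) and (19), $\int\eta|\mathbf E|^2$ tends to zero at the initial time. Gronwall's lemma gives $\mathbf E=0$. Hence $\rho=\rho_*$ and $h=h_*$, which proves (i) and (ii). ∎

Step 5 also shows that the bounded type I solution is unique. By the compactness in Step 4, $j_*$ then depends continuously on $S$, locally uniformly.

## III. RESULTS

### A. Off-critical composition

Let $0<\psi_0<m_*$. We begin with the shape of the domain.

**Theorem 1 (shape and lever rule).** Fix $v>0$ and $v_{\rm s}\ge0$. Let $O$ be a ball in $\{|\mathbf z|<2(v+v_{\rm s}),\ 0<T<1\}$. View $\psi$ from a site and time chosen uniformly subject to $(y/t,s/t)\in O$. If $O$ lies inside the cone $\{\mathbf z\in TK\}$, then as $t\to\infty$ its law converges to

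$$
\tfrac12(1+\psi_0/m_*)\,P_A+\tfrac12(1-\psi_0/m_*)\,P_B. \tag{20}
$$

If $O$ lies outside the cone, its law converges to the mixed state $P_+(\psi_0)$.

*Proof.* We use the following averaging argument here and below. Suppose $N$ windows of size $R$ have bounded overlap, and $|K_t|=o(NR^4)$. By Lemma 1 and Markov's inequality, all but $o(N)$ of them satisfy condition 2. Suppose also that condition 1 holds along subsequences, apart from an arbitrarily small fraction of the windows. Then the errors in Proposition 3, being uniformly bounded, tend to zero on average. Otherwise we could extract a good sequence contradicting that proposition.

Cover the sampled region by order $t$ windows of type I. Discard those with $x/t$ close to $\partial K$. In each remaining window, either $S\equiv-\infty$, or $S$ jumps from $-\infty$ to $+\infty$ when the front arrives. In both cases $\rho_*=\psi_0$ and $j_*=0$. Thus $h_*=h_0$ before cooling and $h_*=0$ afterwards. Proposition 3(ii) and (E3) give the result. ∎

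The demixed domain therefore has limiting shape $K$, and its width on the scale $t$ is

$$
w=[\,v+\max(v,v_{\rm s})\,]\,t .
$$

This gives the coefficient of the linear growth observed in Ref. [7].

Equation (20) also says that almost every large fixed block has composition close to $+m_*$ or $-m_*$. Stripes of bounded spacing cannot occupy a finite fraction of the domain at late times. In the presence of noise, the regime of evenly spaced stripes behind the linear stripe count of Ref. [7] is therefore transient.

We next describe the neighborhood of the stationary flanks.

**Theorem 2 (single-phase rim).** For $S\equiv0$, the solution of (12) has the form $\rho(\xi)$, $h(\xi)$, with $\xi=X/\sqrt T$, and $j_*(0,T)=Q_0\sqrt T$ with $Q_0>0$. There is $\xi_*\in(0,\infty)$ such that

$$
\rho=\psi_0\ \ (\xi<-\xi_*),\qquad \rho>m_*\ \ (-\xi_*<\xi<0),\qquad \rho<\psi_0\ \ (\xi>0).
$$

Let $\gamma>1$, and let $I$ be a bounded interval in one of these three ranges. Choose $s\in(t/2,t)$, then $z\in(0,\kappa s)$, and $\xi\in I$, each uniformly. Start at the flank point at distance $z$ from the tip, and move by $\xi\sqrt{s-z/\kappa}$ along the outward normal. The law of $\psi(s)$ seen from there converges to the average over $I$ of $P_-(\rho(\xi))$ for $\xi<0$, or of $P_+(\rho(\xi))$ for $\xi>0$.

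Thus each flank carries a rim of the majority phase, of thickness

$$
\xi_*\sqrt{s-z/\kappa}. \tag{21}
$$

*Proof.* Scale invariance and uniqueness give $U_*=T[G(\xi)-h_0]$ with $0\le G\le h_0$. Then

$$
\rho=\psi_0+G'',\qquad h=G-\tfrac12\xi G',\qquad h'=\tfrac12(G'-\xi G''),\qquad Q_0=G'(0).
$$

Consider $\xi<0$. Where $h>0$ we have $G''>m_*-\psi_0$. Almost everywhere on $\{h=0\}$ we have $h'=0$, so $G''=2G/\xi^2\ge0$. Thus $G$ is convex and bounded on this half-line, and hence nondecreasing. In particular $h\ge G$.

The set where $G>0$ is therefore an interval $(-\xi_*,0)$, possibly empty, on which $G''>m_*-\psi_0$. It is finite because $G$ is bounded. To its left $G=h=0$ and $\rho=\psi_0$. Integrating $G''$ and $G'G''$ over the interval gives

$$
Q_0=\int_{-\xi_*}^0(\rho-\psi_0)\,d\xi,\qquad 0\le h(0)\le\frac{Q_0^2}{2(m_*-\psi_0)}. \tag{22}
$$

For $\xi>0$ we have $h''=-\xi h'/(2D)$ and $h'(0+)=Q_0/2$. Here $D$ lies between the extreme slopes $D_1\le D_2$ of $h_+$ on $[0,\psi_0]$. Since $G$ is bounded, $h(\infty)=h_0$. Integration gives

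$$
\tfrac12Q_0\sqrt{\pi D_1}\le h_0-h(0)\le\tfrac12Q_0\sqrt{\pi D_2}. \tag{23}
$$

Since $h_0>0$, Eqs. (22) and (23) exclude $Q_0=0$. So $\xi_*>0$. Also $h'>0$ on the hot side, which gives $\rho<\psi_0$ there.

Finally, cover the flanks by order $\sqrt t$ windows of type I, and discard those near their ends. A point at depth of order $\sqrt t$ below the flank position $z$ is cooled at time $z/\kappa+O(t^{3/4})$. Points beyond the flank are never cooled. Thus $S$ jumps from $-\infty$ to $0$ at $T=z/(\kappa t)$, and the limit is the similarity solution started at that time. The averaging argument and Proposition 3(ii) complete the proof. ∎

Theorems 1 and 2 answer the question of Ref. [7] on the scales $t$ and $\sqrt t$. Demixing stays inside the contour. For $\gamma>1$, however, the mixture outside is depleted over a distance that grows without bound.

For an estimate, take the noise-free equations of state $h_\pm=\rho^3\pm\rho$ outside coexistence, with $m_*=1$ and $\psi_0=0.1$. Equations (22) and (23) give $Q_0\approx0.11$ and $\xi_*\approx0.12$. At $s=10^3$, Eq. (21) is then at most about four units, so the rim would be hard to tell from a stripe at such times.

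To quantify the competition between the velocities, define the excess collected by the domain,

$$
M(s)=\sum_{y\in K_s}[\psi_y(s)-\psi_0],
$$

where the sum is over one copy of $K_s$. We write $M\simeq M_\infty$ if

$$
\int_{t/2}^t\mathbb E|M(s)-M_\infty(s)|\,ds=o\big(tM_\infty(t)\big).
$$

Let $q(Y)=j_*(S(1),1)$ for the type I problem with $S(T)=-Y^2/(2T)$. Put $Q_1=\int_{-\infty}^\infty q(Y)\,dY$. Like $Q_0$, it is independent of both velocities.

**Theorem 3 (transition at equal velocities).**

(a) For fixed $v$ and $\gamma<1$, the average of $\mathbb E|M|$ over $[t/2,t]$ is $O(t)$. If $v\to0$ and $v^2t\to\infty$ at fixed $\gamma<1$, then

$$
M\simeq\frac{2\pi h_0}{\sqrt{1-\gamma^2}}\;s. \tag{24}
$$

(b) For fixed $v$ and $\gamma=1$, we have $0<Q_1<\infty$ and

$$
M\simeq Q_1\,v^{1/2}s^{5/4}. \tag{25}
$$

(c) For fixed $v$ and $\gamma>1$,

$$
M\simeq\tfrac43Q_0\,(v_{\rm s}^2-v^2)^{1/2}\,s^{3/2}. \tag{26}
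$$

*Proof.* By (E1), $\mathbb E|\sum_{K_s}(\phi-\psi_0)|\le C(v+v_{\rm s})t$. This is within the allowed error in every case. We may therefore replace $M$ by $\sum_{K_s}\Delta U$.

Take a smooth partition of unity $\{\omega\}$ in space, and call the support of $\omega$ its cell. Then

$$
\sum_{K_s}\Delta U=\sum_\omega\Phi_\omega,\qquad \Phi_\omega(s)=\sum_{K_s}\operatorname{div}(\omega\nabla U).
$$

The quantity $\Phi_\omega$ is a boundary flux, so it vanishes unless the contour meets the cell. For a cell of size $R$,

$$
|\Phi_\omega|\le C\sum_{\rm cell}\big(|u|+|\nabla U|/R\big).
$$

We need a bound and a limit for this flux.

*Bound.* Suppose the contour crosses a cell at a speed comparable to $V$, and take $R$ comparable to $1+1/V$. The crossing lasts at most $CR/V$. Apply Lemma 2 at the last time $t'\le t$ at which the contour meets the cell. Cauchy–Schwarz and the moments of $R_*$ give $\mathbb E\int|\Phi_\omega|\,ds\le CR^3/V$.

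The time integral of the contour length in such a cell is of order $R^2/V$. Summing over cells, an arc therefore contributes at most

$$
Cvt\int_{\rm arc}\Big(1+\frac1{V(\theta)}\Big)d\theta \tag{27}
$$

to the time average of $\mathbb E|M|$. A type I cell contributes at most $Ct$, again by Lemma 2.

*Limit.* Along a good sequence,

$$
R^{-2}\Phi_\omega\to j_*(S(T),T)\int_{X=S(T)}\omega \tag{28}
$$

in $L^1$ of probability and bounded time intervals. The right side is zero when $S$ is infinite. To prove (28), replace the indicator of the cold set by a smooth approximation of its limit. The error is uniformly small, because $\operatorname{div}(\omega J_R)$ is bounded in $L^2$. Then sum by parts and use Proposition 3(i).

*Case (a).* Since $V\ge v(1-\gamma)$, the bound $O(t)$ follows from (27).

For small $v$, use cells of size $1/v$. Their number $N$ is of order $v^4t^2$, so $|K_t|/(NR^4)=O(v^2)$. The ratio of cell size to radius of curvature is $O(1/(v^2t))$. Almost all cells thus give good windows of type II.

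By (13) and (28), the accumulated flux per unit length is $Rh_0=h_0/V$. The averaging argument gives

$$
M\simeq\int_0^{2\pi}\frac{h_0\,vs\,d\theta}{v(1+\gamma\cos\theta)},
$$

which is (24).

*Case (c).* Use type I cells within a distance of order $\sqrt t$ of the flanks. On the rest of the contour $V\ge ct^{-1/4}$, and $V$ varies by a bounded factor across cells of size $1+1/V$. Since $V(\theta)$ has simple zeros, (27) bounds this remainder by $O(t\log t)$.

On the flanks, (28) and Theorem 2 give the flux $Q_0\sqrt{s-z/\kappa}$ per unit length. Averaging over the order $\sqrt t$ cells, we obtain

$$
M\simeq2Q_0\int_0^{\kappa s}\sqrt{s-z/\kappa}\,dz=\tfrac43Q_0\kappa s^{3/2}.
$$

*Case (b).* The cold region is now $y_1^2+y_2^2\le2vsy_1$. Near its stationary point put $y_1=-X\sqrt t$ and $y_2=Yv^{1/2}t^{3/4}$. Across a type I window $Y$ is asymptotically constant, and the cold set converges to $X<-Y^2/(2T)$.

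Cover the part $|Y|\le Y_0$ by order $t^{1/4}$ such windows. By diffusive scaling, the limiting flux at time $T$ is $\sqrt T\,q(YT^{-3/4})$. The averaging argument shows that this part contributes

$$
\int_{|y_2|\le Y_0v^{1/2}t^{3/4}}\sqrt s\;q\Big(\frac{y_2}{v^{1/2}s^{3/4}}\Big)dy_2+o(t^{5/4}). \tag{29}
$$

For large $Y_0$, the speed $V$ varies by a bounded factor across cells of size $1+1/V$ on the remaining arc. Since $V$ is comparable to $v(\pi-\theta)^2$, Eq. (27) bounds that arc by $Ct+Ct^{5/4}/Y_0$.

It remains to show that $0<Q_1<\infty$. On the hot side $\rho_*\le\psi_0$, so $U_*$ is concave and bounded in $X$. Hence $q\ge0$. The function $q$ is continuous and $q(0)=Q_0$, so $Q_1>0$. Comparing (29) with (27) on a band $Y_0<|Y|<Y_1$ gives $\int_{|Y|>Y_0}q\,dY\le C/Y_0$. Thus $Q_1<\infty$. Letting $Y_0\to\infty$ proves (25). ∎

### B. Critical composition

For $\psi_0=0$ we have $h_0=0$, and the solution of (12) vanishes for every $S$. Section II includes this case. The covering arguments above then give the following result.

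**Theorem 4.** For $\psi_0=0$, Theorem 1 holds with equal weights for $P_A$ and $P_B$. For $\gamma>1$ there is no rim on the scale $\sqrt t$: the sampling of Theorem 2 gives $\frac12(P_A+P_B)$ for $\xi<0$ and $P_+(0)$ for $\xi>0$. The time average of $\mathbb E|M|$ is $O(t)$ for $\gamma<1$, $o(t^{5/4})$ for $\gamma=1$, and $o(t^{3/2})$ for $\gamma>1$.

Critical and off-critical mixtures looked qualitatively alike in Ref. [7]. They have the same limiting shape, but for $\gamma\ge1$ they differ near the contour. By (22) and (23), $Q_0$ and $\xi_*$ are both of order $\psi_0$ for small $\psi_0$. The thickness (21) thus exceeds the microscopic scale only for $t\gg\psi_0^{-2}$.

## IV. CONCLUSIONS

We have proved that the temperature contour is the limiting shape of the demixed domain, for all source and front speeds. At off-critical composition there are three regimes.

**Case I: $v_{\rm s}<v$.** The whole contour advances, and the collected excess grows at most linearly. For slow fronts its rate depends on the velocities only through $\gamma$, and diverges as $(1-\gamma)^{-1/2}$.

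**Case II: $v_{\rm s}=v$.** One point of the contour is at rest. A layer of length $t^{3/4}$ and thickness $t^{1/2}$ around it dominates, and the excess grows as $t^{5/4}$.

**Case III: $v_{\rm s}>v$.** Two flanks are at rest. Each has a single-phase rim inside and a depleted layer outside, and the excess grows as $t^{3/2}$.

Each of Eqs. (24)–(26) has the form $v^{-2}\mathcal M(\gamma,v^2s)$. The velocity ratio selects the exponent, while the absolute speed fixes the length $1/v$ and the time $1/v^2$.

These results are time-averaged limits at fixed noise strength, for the protocol (2). They give no rate of convergence, and the approach may be slow for weak noise. In Case I the amplitude is established only for small $v$. We have not derived the ring and stripe patterns seen at intermediate times. Extensions to heat diffusion and flow [8] remain open.
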